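\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsmath}

\title[The maximum of local random matrices]{From classical to free extreme values:\\ the maximum of local random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}[thm]{Remark}

\begin{document}

\begin{abstract}
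We compute the spectral law of the maximum, for the spectral order, of independent random matrices acting on some of the factors of a tensor product. The factors may have any dimension, two included, and the geometry is arbitrary, provided that each factor carries a small load. The answer is Shearer's independence polynomial, which was known to be sharp for factors of large dimension. When each matrix acts on $k$ random factors out of $n$, this gives a one-parameter family of extreme value laws, built on the deformed exponential function. They are classical for $1\ll k\ll\sqrt n$ and free for $k\gg\sqrt n$. We find their domains of attraction and the limit of the least eigenvalue. The latter amounts to the sharp threshold of random quantum $k$-SAT for all $k$ of order at least $\sqrt n$.
\end{abstract}

\subjclass[2020]{60B20, 46L54, 60G70, 05D40}
\keywords{random matrices, free probability, max-stable laws, quantum satisfiability}

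\maketitle
\tableofcontents

\section{Introduction}

Extreme value theory exists in both classical and free probability. The maximum of two independent variables with distribution functions $F$ and $G$ has distribution function $FG$. For two free variables, Ben Arous and Voiculescu \cite{BAV} found $\max(0,F+G-1)$. The map $\Lambda^\vee:F\mapsto\max(0,1+\log F)$ turns the first operation into the second, and matches the max-stable laws of the two theories together with their domains of attraction. Benaych-Georges and Cabanal-Duvillard \cite{BC} realized this map by unitarily invariant random matrices, which are classical variables in dimension one and become free in large dimension.

In that model the free law is the only large-dimensional limit, so that no intermediate theory appears. For sums of random matrices, one knows where to look for such a theory. Erd\H{o}s and Schr\"oder \cite{ES} showed that a sum of terms acting on $k$ out of $n$ spins has a Gaussian spectral law if $k\ll\sqrt n$, a semicircular one if $k\gg\sqrt n$, and a $q$-Gaussian one in between. Our purpose is to solve the corresponding problem for maxima. Here one has to find the dimension of a sum of random subspaces, and this is not a continuous function of moments.

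Let us introduce, for $q\in[0,1]$, the deformed exponential function
\begin{equation}\label{Eq}
E_q(x)=\sum_{i\geq0}q^{i(i-1)/2}\,\frac{(-x)^i}{i!},
\end{equation}
and its first positive zero $x_q$. Let $\cE_q$ be equal to $E_q$ on $[0,x_q)$ and to $0$ on $[x_q,\infty]$, and put $\Lambda_q(F)=\cE_q(-\log F)$. Since $E_1(x)=e^{-x}$ (so that $x_1=\infty$) and $E_0(x)=1-x$, the map $\Lambda_1$ is the identity and $\Lambda_0=\Lambda^\vee$. We fix $d\geq2$. To each probability measure $\mu$ on $\R$, we shall attach a law $\Lambda_{n,k}(\mu)$ on the Hermitian operators of $(\C^d)^{\otimes n}$, with the following properties:
\begin{itemize}
\item[a)] $\Lambda_{n,k}$ sends the maximum of independent variables to the maximum of independent matrices, and $\Lambda_{n,n}$ is the model of \cite{BC},
\item[b)] if $k\to\infty$ and $k^2/n\to\la\in[0,\infty]$, the empirical spectral law tends to $\Lambda_q(\mu)$ with $q=e^{-\la}$, whatever $d$ is,
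\item[c)] if $\la>0$ and the quantile function of $\mu$ is continuous, the least eigenvalue tends to the left end of the support of $\Lambda_q(\mu)$.
\end{itemize}

The main step is a general formula, valid for matrices acting on arbitrary sets of factors. Shearer \cite{Sh} showed that the optimal form of the Lov\'asz local lemma is given by the independence polynomial (see also \cite{SS}). After the work of Ambainis, Kempe and Sattath \cite{AKS}, it was proved by Sattath, Morampudi, Laumann and Moessner \cite{SMLM} that this polynomial also bounds from below the relative codimension of a sum of local subspaces. They observed that the bound is often strict for qubits, and conjectured that it is attained for factors of large dimension. This was proved by He, Li, Sun and Zhang \cite{HLSZ}, and for a class of graphs by Morampudi and Laumann \cite{ML}. The dimension required in \cite{HLSZ} is doubly exponential in the number of subspaces, and the authors ask how small it can be. In large dimension the matrices become graph independent \cite{CC,ML}, and Charlesworth and Jekel \cite{CJ} obtained the same polynomial for graph products of von Neumann algebras.

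We prove that no assumption on the dimensions is needed as soon as the subspaces acting on any one factor have a small total relative dimension (theorem \ref{thm.shearer}). We then prove, under a quantitative form of this hypothesis, that the subspaces span exactly the whole space beyond Shearer's bound (theorem \ref{thm.exact}). The second result leads to c), which is a statement about the random quantum $k$-SAT problem of \cite{LMSS}. For fixed $k$, the critical number of constraints in this problem is known to lie between the orders $2^kn/k^2$ \cite{AKS} and $2^kn/k$ (Ravelomanana \cite{Ra}, improving on \cite{BMR}). We find that it is equivalent to $x_q2^k$ when $k^2/n\to\la>0$. We do not treat fixed $k$.

Section \ref{sec.max} describes the maximum of local matrices and the known bounds. The theorems are stated in section \ref{sec.res} and proved in section \ref{sec.proofs}.

\section{The max operations}\label{sec.max}

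\subsection{For Hermitian matrices}

The maximum $A\vee B$ for the spectral order of Olson \cite{Ol} is characterized by the following property. For all $t\in\R$, the range of its spectral projector on $(t,\infty)$ is the sum of the corresponding ranges for $A$ and $B$. We denote by $F_A$ the distribution function of the empirical spectral law of $A$. For a probability measure $\mu$, we denote by $F_\mu$ the distribution function and by $F_\mu^{-1}(u)=\min\{t:F_\mu(t)\geq u\}$ the quantile function. We write $\Lambda_q(\mu)$ for the law with distribution function $\Lambda_q(F_\mu)$.

\subsection{For local random matrices}

Let $d_1,\ldots,d_n\geq2$. The elements of $[n]=\{1,\ldots,n\}$ are called {\it sites}. For $S\subset[n]$ we put $\cH_S=\bigotimes_{v\in S}\C^{d_v}$, and we write $\cH=\cH_{[n]}$ and $N=\dim\cH$. A {\it local random matrix with support} $S$ is an operator $A\otimes1$ on $\cH_S\otimes\cH_{S^c}$, where $A$ is a random Hermitian operator whose law is invariant under unitary conjugation.

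A {\it system} $\cA$ is a finite family of pairs $(S_a,p_a)$, where $S_a\subset[n]$ is nonempty, $p_a\in[0,1]$ and $p_a\dim\cH_{S_a}$ is an integer. Choose, for each $a$, this number of vectors $u\in\cH_{S_a}$, and let $W$ be the sum of all the spaces $u\otimes\cH_{S_a^c}$. We define
$$z(\cA)=\min\Big(1-\frac{\dim W}{N}\Big),$$
the minimum being taken over all choices of the vectors. It is attained outside a proper algebraic set, hence almost surely by Gaussian vectors (see \cite{LMSS}). Therefore, if the $M_a$ are independent local random matrices with supports $S_a$, we have almost surely, for all $t$,
\begin{equation}\label{Fz}
F_{\bigvee_aM_a}(t)=z\Big(\big(S_a,1-F_{M_a}(t)\big)_a\Big).
\end{equation}

{\bf Notations:} $\bullet$ We call $p_a$ the {\it weight} of $a$. For $J\subset\cA$, we put $p(J)=\sum_{a\in J}p_a$ and $p^J=\prod_{a\in J}p_a$.

$\bullet$ The {\it load} of $\cA$ is $\max_{v\in[n]}p(\{a:v\in S_a\})$.

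$\bullet$ The {\it independence polynomial} is $I_\cA(s)=\sum_J(-s)^{|J|}p^J$, where $J$ runs over the subsets of $\cA$ with pairwise disjoint supports. We put $\Sh(\cA)=I_\cA(1)$ if $I_\cA>0$ on $[0,1]$, and $\Sh(\cA)=0$ otherwise.

\smallskip

The quantity $z(\cA)$ always lies between its free and classical values:
\begin{equation}\label{trivial}
\max(0,1-p(\cA))\leq z(\cA)\leq\prod_a(1-p_a).
\end{equation}
The first inequality is clear. For the second, bound the dimension of an intersection $V\cap V'$ by $\operatorname{Tr}(P_VP_{V'})$, where $P$ denotes the orthogonal projector, and average over the vectors attached to one element $a$ at a time. We shall also use the quantum Shearer bound of \cite{SMLM}:
\begin{equation}\label{lower}
z(\cA)\geq\Sh(\cA).
\end{equation}
See \cite[Section 3.1]{HLSZ} for its statement with unequal weights, and \cite{SS} for the equivalent forms of the positivity condition.

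\subsection{For the deformed exponential function}

The function \eqref{Eq} is classical (see \cite{So}), and satisfies $E_q'(x)=-E_q(qx)$. It is thus a decreasing homeomorphism from $[0,x_q]$ onto $[0,1]$, and $x_q\geq1$. For $x<x_q$, integration over $[qx,x]$ gives $E_q(qx)\geq(1-q)xE_q(qx)$, so that $x_q\leq1/(1-q)$. Consequently $\Lambda_q$ maps distribution functions to distribution functions, and it turns their product into the operation
$$(F,G)\longmapsto\cE_q\big(E_q^{-1}(F)+E_q^{-1}(G)\big).$$
This is the classical max-convolution for $q=1$ and the free one for $q=0$.

\section{The interpolation by local matrices}\label{sec.res}

We begin with arbitrary supports and arbitrary dimensions $d_v\geq2$. By \eqref{Fz}, the first theorem gives the spectral law of the maximum.

\begin{thm}\label{thm.shearer}
Let $j\geq1$ be an integer. Every system $\cA$ with load at most $(3j)^{-2j-5}$ satisfies
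$$\Sh(\cA)\leq z(\cA)\leq\Sh(\cA)+\frac2j.$$
\end{thm}

\begin{rmq}
The load hypothesis cannot be replaced by smallness of the individual weights. Take constraints of rank one on $k$ qubits, with total weight $x$, whose supports share one qubit and are otherwise disjoint. Then $\Sh=\max(0,1-x)$, whereas the formula of \cite{BMR} for sunflowers gives $z\to(1+x)e^{-2x}$ as $k\to\infty$.
\end{rmq}

To locate the least eigenvalue, one must show that $z$ is zero and not only small. By \eqref{lower}, $z>0$ if $I_\cA$ has no zero in $[0,1]$. The second theorem is a converse.

\begin{thm}\label{thm.exact}
For all $X\geq1$, $\gamma>0$ and $\eps\in(0,1)$, there is $N_0$ such that the following holds whenever $N\geq N_0$. If $p(\cA)\leq X$, if the load of $\cA$ is at most $(\log N)^{-\gamma}$, and if $I_\cA$ has a complex zero of modulus at most $1-\eps$, then $z(\cA)=0$.
\end{thm}

From now on in this section, all the $d_v$ are equal to a fixed $d\geq2$. Let $S_1,S_2,\ldots$ be independent uniform subsets of $[n]$ with $k$ elements, and let $u_i$ be a uniform unit vector of $\cH_{S_i}$, chosen independently for each $i$. Let $\Gamma_1<\Gamma_2<\cdots$ be an independent Poisson process of rate one. We set
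$$W_m=\sum_{i\leq m}u_i\otimes\cH_{S_i^c},\qquad m_*=\min\{m:W_m=\cH\},\qquad T_i=F_\mu^{-1}\big(e^{-\Gamma_i/d^k}\big).$$
The index $m_*$ is almost surely finite, since some support eventually occurs $d^k$ times. We define $\Lambda_{n,k}(\mu)$ as the law of
\begin{equation}\label{model}
M=\sum_{i=1}^{m_*}T_i\,\big(P_{W_i}-P_{W_{i-1}}\big).
\end{equation}

\begin{thm}\label{thm.interp}
(i) If $A$ and $B$ are independent with laws $\Lambda_{n,k}(\mu)$ and $\Lambda_{n,k}(\nu)$, then $A\vee B$ has law $\Lambda_{n,k}(\rho)$, where $F_\rho=F_\mu F_\nu$. Moreover $\Lambda_{n,n}(\mu)$ is the law $\Lambda_N^\vee(\mu)$ of \cite{BC}.

(ii) Suppose that $k\to\infty$ and $k^2/n\to\la\in[0,\infty]$, and let $q=e^{-\la}$. Then
$$\sup_{t\in\R}\big|F_M(t)-\Lambda_q(F_\mu(t))\big|\longrightarrow0\quad\text{in probability.}$$

(iii) If in addition $\la>0$, then $m_*/d^k\to x_q$ in probability. If $F_\mu^{-1}$ is continuous at $e^{-x_q}$, the least eigenvalue of $M$ tends in probability to $F_\mu^{-1}(e^{-x_q})$, the left end of the support of $\Lambda_q(\mu)$.
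\end{thm}

For $d=2$, the index $m_*$ is the number of constraints at which random quantum $k$-SAT becomes unsatisfiable. The last theorem is the analogue of the Fisher--Tippett--Gnedenko theorem. It shows that the domains of attraction stay the same along the whole interpolation.

\begin{thm}\label{thm.attr}
Let $m\to\infty$, and let $n,k$ depend on $m$ in such a way that $k\to\infty$ and $k^2/n\to\la\in[0,\infty]$. Put $q=e^{-\la}$. Let $Y_m$ be the maximum of $m$ independent local random matrices, each having a uniform support of size $k$ and, independently, $d^k$ independent eigenvalues with distribution function $G_m$.

(i) We have $\sup_t|F_{Y_m}(t)-\Lambda_q(G_m(t)^m)|\to0$ in probability.

(ii) Suppose that $G_m=G$ is fixed. There are $a_m>0$, $b_m\in\R$ such that the empirical spectral law of $(Y_m-b_m)/a_m$ tends in probability to a deterministic nondegenerate law if and only if $G$ belongs to a classical max-domain of attraction. The limits are exactly the laws $\Lambda_q(\mu)$ with $\mu$ of Gumbel, Fr\'echet or Weibull type.
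\end{thm}

Let us explain the method. We let generic vectors degenerate to basis vectors, one site at a time. When two constraints become equal in the limit, their rescaled difference survives as a new constraint, like an $S$-polynomial in the theory of Gr\"obner bases. The constraints obtained in this way are indexed by trees, and their total weight is close to the truncated Mayer series of $-\log I_\cA$. A Poisson approximation then gives theorem \ref{thm.shearer}. For theorem \ref{thm.exact}, we show that the basis vectors which escape these constraints are rare in every large subcube. This forces any subspace of their span to lose dimension very fast under further constraints.

\section{Proofs}\label{sec.proofs}

An element of a system can be split into $p_a\dim\cH_{S_a}$ elements with the same support, without changing $z$, $I$, the load or the total weight. In sections \ref{sec.prel} to \ref{sec.exact} we therefore suppose that all elements have {\it rank one}, that is $p_a=1/\dim\cH_{S_a}$.

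\subsection{Preliminary results}\label{sec.prel}

For a graph $\Gamma$ with $i$ vertices, let
$$\nu(\Gamma)=(-1)^{i-1}\sum_F(-1)^{|F|},$$
where $F$ runs over the edge sets which connect all the vertices. Mayer's formula (see \cite{SS}) is the identity of formal series $-\log I_\cA(s)=\sum_{i\geq1}c_is^i$, where
\begin{equation}\label{mayer}
c_i=\frac1{i!}\sum_{a_1,\ldots,a_i\in\cA}\nu\big(\Gamma(a_1,\ldots,a_i)\big)\,p_{a_1}\cdots p_{a_i},
\end{equation}
and $\Gamma(a_1,\ldots,a_i)$ joins two indices when the corresponding supports meet. We put $L_j(s)=\sum_{i\leq j}c_is^i$.

Fix an edge $e=\{a,b\}$ of $\Gamma$. Adding or removing $e$ cancels all the sets $F$ except those in which $e$ is a bridge. Hence
\begin{equation}\label{rec}
\nu(\Gamma)=\sum\nu(\Gamma|_{J_1})\,\nu(\Gamma|_{J_2}),
\end{equation}
the sum being over the partitions of the vertices into $J_1\ni a$ and $J_2\ni b$. By induction, $\nu(\Gamma)$ counts certain spanning trees, a fact which goes back to Penrose \cite{Pe}. In particular $0\leq\nu(\Gamma)\leq i^i$.

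\begin{lem}\label{lem.trunc}
For all $j\geq1$, we have $e^{-L_j(1)}\leq\Sh(\cA)+1/j$.
\end{lem}

\begin{proof}
By the formula of Cartier and Foata \cite{CF}, $1/I_\cA(s)=\sum_ih_is^i$. Here $h_i$ is the sum of $p_{a_1}\cdots p_{a_i}$ over the words $a_1\cdots a_i$, taken up to commutation of letters with disjoint supports. In particular $h_{i+i'}\leq h_ih_{i'}$. Let $H_j=h_0+\cdots+h_j$. The series $e^{L_j}$ has nonnegative coefficients and agrees with $1/I_\cA$ up to order $j$, so that $e^{L_j(1)}\geq H_j$. If $H_j\geq j$, we are done.

Otherwise $h_i\leq H_j/j<1$ for some $1\leq i\leq j$. Submultiplicativity then gives $\sum_lh_l\leq H_j/(1-H_j/j)$. It follows that $I_\cA>0$ on $[0,1]$ and that $\Sh(\cA)=1/\sum_lh_l\geq1/H_j-1/j$.
\end{proof}

We now attach constraints to these trees. If $a\neq b$ and $S_a\cap S_b\neq\emptyset$, we say that $\{a,b\}$ is an {\it edge}, with {\it pivot} $\max(S_a\cap S_b)$. A set $J\subset\cA$ is {\it clean} if the pivot of each edge in $J$ lies in the support of no third element of $J$. Subsets of a clean set are clean, and the edges of a clean set have distinct pivots.

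For $J$ clean and nonempty, we define a family $\cT(J)$ of spanning trees of $J$. If $|J|=1$, it consists of the trivial tree. If $|J|\geq2$ and $J$ contains no edge, it is empty. Otherwise, let $\{a,b\}$ be the edge of $J$ with the largest pivot. Then $\cT(J)$ consists of the trees obtained by joining, through this edge, a tree of $\cT(J_1)$ and a tree of $\cT(J_2)$, where $J=J_1\sqcup J_2$, $a\in J_1$ and $b\in J_2$. By \eqref{rec}, $|\cT(J)|$ is the value of $\nu$ on the graph of $J$. For $T\in\cT(J)$ and $a\in J$, let $\Pi_a(T)$ be the set of pivots of the edges of $T$ at $a$.

Let $\Omega=\prod_v\Z/d_v\Z$ be the set of {\it configurations}. It indexes the canonical basis $e_\tau=\bigotimes_ve_{\tau(v)}$ of $\cH$. A {\it labelling} of $\cA$ is a choice of $\omega_a\in\prod_{v\in S_a}\Z/d_v\Z$ for each $a$. We say that $\tau\in\Omega$ is {\it caught} by $(J,T)$, where $J$ is clean and $T\in\cT(J)$, if
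\begin{equation}\label{caught}
\tau(v)=\omega_a(v)+1_{v\in\Pi_a(T)}\qquad\text{for all }a\in J\text{ and }v\in S_a.
\end{equation}
A configuration is {\it caught} if it is caught by some pair $(J,T)$.

\begin{lem}\label{lem.degen}
For every labelling and every subspace $W'\subset\cH$, there are vectors $u_a\in\cH_{S_a}$ such that
$$\dim\Big(W'+\sum_{a\in\cA}u_a\otimes\cH_{S_a^c}\Big)\geq\dim\big(W'+\operatorname{span}\{e_\tau:\tau\text{ is caught}\}\big).$$
\end{lem}

\begin{proof}
Fix distinct complex numbers $\theta_a$, $a\in\cA$, and let $t\in\C^n$. Let $0\leq v\leq n$. A triple $(\tau,J,T)$ is {\it $v$-admissible} if $\tau$ is caught by $(J,T)$ and every site shared by two elements of $J$ is at most $v$. To such a triple we attach a product vector $\xi_v(\tau,J)$, whose factor at the site $w$ is
$$\begin{cases}e_{\omega_a(w)}+t_w\theta_a\,e_{\omega_a(w)+1}&\text{if $w>v$ and $w\in S_a$ for some (unique) $a\in J$,}\\ e_{\tau(w)}&\text{otherwise.}\end{cases}$$
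Let $U_v(t)$ be the span of these vectors. It depends only on $t_{v+1},\ldots,t_n$. For $v=0$ the sets $J$ are singletons, and $U_0(t)$ is of the form $\sum_au_a\otimes\cH_{S_a^c}$. For $v=n$, we get the span of the caught basis vectors. The rank is lower semicontinuous. It is therefore enough to show that each generator $\xi_v(\tau,J)$ of $U_v(t)$ is a limit of vectors of $U_{v-1}(t)$ as $t_v\to0$, $t_v\neq0$, the other variables being fixed.

If the triple is $(v-1)$-admissible, then $\xi_{v-1}(\tau,J)\to\xi_v(\tau,J)$. Otherwise $v$ is the largest pivot in $J$. Let $\{a,b\}$ be its edge, and let $(J_1,T_1)$, $(J_2,T_2)$ be the two parts of $T$, with $a\in J_1$ and $b\in J_2$. By \eqref{caught}, $\omega_a(v)=\omega_b(v)=\tau(v)-1$. Let $\tau'$ be obtained from $\tau$ by subtracting $1$ at $v$. As $J$ is clean, $v$ lies in no support of $J$ other than $S_a$ and $S_b$. Hence $(\tau',J_1,T_1)$ and $(\tau',J_2,T_2)$ are $(v-1)$-admissible.

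Being caught by $(J_1,T_1)$ puts no condition on the sites outside the supports of $J_1$. We may thus replace the factors of $\xi_{v-1}(\tau',J_1)$ at these sites by arbitrary vectors without leaving $U_{v-1}(t)$. This applies to all the sites $w>v$ in the supports of $J_2$. Write $\xi_v(\tau,J)=\zeta\otimes e_{\tau(v)}$, the second factor being the one at $v$. We have shown that $U_{v-1}(t)$ contains
$$\zeta\otimes\big(e_{\tau(v)-1}+t_v\theta_ae_{\tau(v)}\big).$$
By symmetry it contains the same vector with $\theta_b$ in place of $\theta_a$. Their difference is a nonzero multiple of $\xi_v(\tau,J)$.
\end{proof}

We shall use Suen's inequality in the form given by Janson \cite{Ja}. Consider finitely many events $B_\alpha$, each determined by a subfamily of a family of independent variables. Write $\alpha\sim\alpha'$ if $\alpha\neq\alpha'$ and the two subfamilies meet. Then
\begin{equation}\label{suen}
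\P(\text{no $B_\alpha$ occurs})\leq\exp\Big(-\sum_\alpha\P(B_\alpha)+\Delta e^{2\Theta}\Big),
\end{equation}
where $\Delta=\sum_{\{\alpha,\alpha'\}:\,\alpha\sim\alpha'}\P(B_\alpha\cap B_{\alpha'})$ and $\Theta=\max_\alpha\sum_{\alpha'\sim\alpha}\P(B_{\alpha'})$.

\begin{lem}\label{lem.poisson}
Suppose that $p(\cA)\leq X$ and that the load is at most $\delta$. Let $j,r\geq1$ and $\kappa=(3j)^{2j}e^{3X}$. Let $\tau_1,\ldots,\tau_r\in\Omega$ and $\cA_1,\ldots,\cA_r\subset\cA$. Suppose that for all $i$ and all $a\in\cA_i$, we have $r\kappa p_a\leq1$, and $\tau_i$ differs from each of $\tau_1,\ldots,\tau_{i-1}$ in at least $2j$ sites of $S_a$. Then, for independent uniform labels,
$$\P(\text{no $\tau_i$ is caught})\leq\exp\Big(-\sum_{i=1}^r\big[L_j(1)-9\kappa\delta-\kappa\,p(\cA\setminus\cA_i)\big]\Big).$$
\end{lem}

\begin{proof}
We apply \eqref{suen} to the events $B_{i,J,T}$ that $\tau_i$ is caught by $(J,T)$, where $J\subset\cA_i$ and $|J|\leq j$. Such an event prescribes the labels of $J$, so its probability is $p^J$. A set which is not clean contains an edge and a third element whose support contains the pivot of this edge. Therefore
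\begin{equation}\label{unclean}
\sum_{J\text{ not clean}}p^J\leq X^2\delta\prod_a(1+p_a)\leq X^2e^X\delta.
\end{equation}

- Let us bound the mean. In the expression of $L_j(1)$ given by \eqref{mayer}, the tuples with a repeated entry contribute at most $j^jXe^X\delta$, because $p_a\leq\delta$. Those with an entry outside $\cA_i$ contribute at most $j^je^Xp(\cA\setminus\cA_i)$. Those whose entries are distinct and form a set which is not clean contribute at most $j^jX^2e^X\delta$. Hence
$$\sum_{J,T}\P(B_{i,J,T})\geq L_j(1)-\kappa\delta-\kappa\,p(\cA\setminus\cA_i).$$

- The events involving a given element $a$ have total probability at most $rj^je^Xp_a$. Since $j^{j+1}e^X\leq\kappa$, we get $\Theta\leq1$.

- Let us bound $\Delta$. Suppose that two events $B_{i,J,T}$ and $B_{i',J',T'}$ with distinct indices both occur, and that $J\cap J'\neq\emptyset$. For $a\in J\cap J'$, the label $\omega_a$ differs from each of $\tau_i$ and $\tau_{i'}$ in fewer than $j$ sites of $S_a$. The hypothesis then forces $i=i'$, and \eqref{caught} gives $\Pi_a(T)=\Pi_a(T')$ for all $a\in J\cap J'$. If $J=J'$, this implies $T=T'$, which is excluded. We may thus suppose $J'\not\subset J$. The tree $T'$ has an edge from some $a\in J\cap J'$ to some $b'\notin J$. Its pivot belongs to $\Pi_a(T)$, so it is also the pivot of an edge $\{a,b\}\subset J$, and it lies in $S_{b'}$. Hence $J\cup J'$ is not clean.

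The two events occur together with probability at most $p^{J\cup J'}$, and a given union comes from at most $3^{2j}j^{2j}$ choices of $(J,T,J',T')$. By \eqref{unclean}, $\Delta\leq r\kappa\delta$. We conclude since $e^2<8$.
\end{proof}

The last lemma measures the effect of one more constraint. The idea of controlling it by a projection inequality is due to Ravelomanana \cite{Ra}, whose bound depends only on the dimension of the subspace. We need a bound that depends on its density in subcubes.

For $S\subset[n]$, an {\it $S$-subcube} is a subset of $\Omega$ obtained by fixing the coordinates outside $S$. We identify $\Z/d_v\Z$ with $\{0,\ldots,d_v-1\}$, and we order $\Omega$ by the injective function $\phi(\tau)=\sum_v\tau(v)N^v$. For a subspace $V\subset\cH$, let $\Sigma(V)$ be the set of the leading configurations of its nonzero vectors, written in the basis $(e_\tau)$. Then $|\Sigma(V)|=\dim V$, and $\Sigma(V)$ increases with $V$.

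\begin{lem}\label{lem.cut}
Let $S=A_1\cup\cdots\cup A_R\subset[n]$. Let $V\neq0$ be a subspace such that $\Sigma(V)$ has density at most $\beta$ in every $S$-subcube. Then there are $i\leq R$ and $u\in\cH_{A_i}$ such that
$$\dim\big(V\cap(u\otimes\cH_{A_i^c})^\perp\big)\leq\Big(1-\frac{\beta^{-1/R}}{\dim\cH_{A_i}}\Big)\dim V.$$
\end{lem}

\begin{proof}
Let $\sigma$ be uniform on $\Sigma(V)$, let $\operatorname{Ent}$ denote Shannon's entropy, and put
$$D(A)=\log\dim\cH_A-\operatorname{Ent}(\sigma_A\mid\sigma_{A^c}).$$
For disjoint $A$ and $B$, the chain rule gives
$$D(A\cup B)-D(A)=\log\dim\cH_B-\operatorname{Ent}(\sigma_B\mid\sigma_{(A\cup B)^c})\in[0,D(B)].$$
So $D$ is nondecreasing and subadditive. Since $D(S)\geq\log(1/\beta)$, one of the sets $A=A_i$ satisfies $D(A)\geq R^{-1}\log(1/\beta)$. The projection $\Sigma'$ of $\Sigma(V)$ on the coordinates in $A^c$ then satisfies
$$|\Sigma'|\geq e^{\operatorname{Ent}(\sigma_{A^c})}=\frac{e^{D(A)}\dim V}{\dim\cH_A}\geq\frac{\beta^{-1/R}\dim V}{\dim\cH_A}.$$

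The space $(u\otimes\cH_{A^c})^\perp$ is the kernel of $u^*\otimes1$. It remains to find $u$ such that this map has rank at least $|\Sigma'|$ on $V$. Let $g_t$ be the diagonal operator $e_\tau\mapsto t^{\phi(\tau)}e_\tau$. As $t\to+\infty$, the space $g_tV$ tends to $\operatorname{span}\{e_\tau:\tau\in\Sigma(V)\}$. Let $u_0$ be the sum of the basis vectors of $\cH_A$. Then $u_0^*\otimes1$ has rank $|\Sigma'|$ on this limit, hence rank at least $|\Sigma'|$ on $g_tV$ for large $t$. Finally $g_t=g'\otimes g''$, with $g'$ and $g''$ positive definite on $\cH_A$ and $\cH_{A^c}$. The vector $u=g'u_0$ has the required property.
\end{proof}

\subsection{Proof of theorem \ref{thm.shearer}}

The lower bound is \eqref{lower}. Let $X=p(\cA)$. If $X\geq\log j$, then $z(\cA)\leq e^{-X}\leq1/j$ by \eqref{trivial}. Otherwise $\kappa\leq(3j)^{2j}j^3$, and $\delta=(3j)^{-2j-5}$ satisfies $9\kappa\delta\leq1/(27j^2)$. By lemma \ref{lem.degen} with $W'=0$, the number $z(\cA)$ is at most the proportion of uncaught configurations, for any labelling. We average over the labels and apply lemma \ref{lem.poisson} with $r=1$ and $\cA_1=\cA$. This gives
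$$z(\cA)\leq e^{-L_j(1)+1/(27j^2)}\leq e^{-L_j(1)}+\frac1j,$$
and lemma \ref{lem.trunc} ends the proof.\qed

\subsection{Proof of theorem \ref{thm.exact}}\label{sec.exact}

Suppose that there is a sequence of counterexamples with $N\to\infty$. All the estimates below are meant for large $N$, and $\alpha$ denotes a positive constant depending only on $X$ and $\eps$. We put $\ell=\log N$ and
$$\delta=\ell^{-\gamma},\qquad j=\lfloor\sqrt{\log\ell}\rfloor,\qquad\kappa=(3j)^{2j}e^{3X}=\ell^{o(1)},\qquad\eta=1/\log\ell,$$
$$K=\lceil\log^2\ell\rceil,\qquad R=\lceil\log^4\ell\rceil,\qquad\beta=e^{-\log^6\ell},\qquad r=\lceil\ell\rceil.$$
The {\it neighbours} of $a$ are the elements whose support meets $S_a$, including $a$ itself.

\smallskip

{\bf Step 1: a reserve of constraints.} Along a subsequence, we construct disjoint sets $\cC,\cR\subset\cA$ such that

(a) the neighbours in $\cR$ of each $a\in\cC$ have total weight at least $\eps\eta/4$,

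(b) $I_\cC$ has a zero of modulus at most $1-\eps/3$.

Let $\cB$ be the set of elements whose neighbours have total weight less than $\eta$, and let $\cA'=\cA\setminus\cB$. The coefficient of $(-s)^i/i!$ in $I_\cA$ is the sum of $p_{a_1}\cdots p_{a_i}$ over the tuples with pairwise disjoint supports. If we drop the disjointness conditions which involve an element of $\cB$, this sum changes by at most $i^2\eta X^{i-1}$. Hence $I_\cA(s)-e^{-sp(\cB)}I_{\cA'}(s)\to0$ locally uniformly on $\C$.

Put each element of $\cA$ in $\cR$ independently with probability $\eps/2$. Let $\cC$ be the set of elements of $\cA'\setminus\cR$ which satisfy (a). By Chebyshev's inequality, an element of $\cA'$ violates (a) with probability at most $8\delta/(\eps\eta)$. So $p(\cA'\setminus(\cR\cup\cC))\to0$ in probability.

The mean of $I_{\cA'\setminus\cR}(s)$ is $I_{\cA'}((1-\eps/2)s)$. Adding or removing an element $a$ changes the coefficient of $s^i$ by at most $p_aX^{i-1}/(i-1)!$. By the Efron--Stein inequality, the variance of each coefficient is thus $O(\delta)$. The coefficient of $s^i$ is always bounded by $X^i/i!$. We can therefore choose $\cR$ in such a way that $I_\cC(s)-I_{\cA'}((1-\eps/2)s)\to0$ locally uniformly.

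By Montel's theorem, $I_\cA$, $I_{\cA'}$ and $I_\cC$ converge along a subsequence to entire functions equal to $1$ at the origin. The limit of $I_\cA$ has a zero of modulus at most $1-\eps$. Hence the limit of $I_\cC$ has one of modulus at most $(1-\eps)/(1-\eps/2)\leq1-\eps/2$. Hurwitz's theorem gives (b).

\smallskip

{\bf Step 2: growth of the Mayer series.} From now on, $c_i$, $L_j$ and the labellings refer to the system $\cC$. We claim that
\begin{equation}\label{growth}
L_j(1)\geq2\log^7\ell.
\end{equation}
Let $s_0$ be the least modulus of a zero of $I_\cC$. On the disc $|s|<s_0$, the function $\log I_\cC$ is analytic, vanishes at $0$ and has real part at most $X$. Carath\'eodory's inequality gives $c_is_0^i\leq2X$ for all $i$.

Let $s_1=s_0e^{1/\sqrt j}$, which is at most $1-\eps/4$. The entire function $I_\cC e^{L_j}-1$ vanishes to order at least $j+1$ at $0$, and it equals $-1$ at a point of modulus $s_0$. On the disc $|s|\leq s_1$ it is bounded by $2e^{X+L_j(s_1)}$. Schwarz's lemma gives $1\leq2e^{X+L_j(s_1)-\sqrt j}$, whence $L_j(s_1)\geq\sqrt j-X-1$.

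In $L_j(s_1)$, each term with $i\leq\sqrt j/(12X)$ is at most $2eX$, so these terms sum to at most $\sqrt j/2$. The other terms therefore sum to at least $1$, and
$$L_j(1)\geq s_1^{-\sqrt j/(12X)}\geq\exp\big(\alpha(\log\ell)^{1/4}\big).$$
This proves \eqref{growth}.

\smallskip

{\bf Step 3: few configurations escape in any large subcube.} Say that $S\subset[n]$ is {\it rich} if the elements $a\in\cC$ with $|S\cap S_a|<K$ have total weight at most $1/\kappa$. We claim that there is a labelling for which the uncaught configurations have density at most $\beta$ in every $S$-subcube, for every rich $S$.

Fix a rich set $S$ and an $S$-subcube $Q$. Let $\cC'=\{a\in\cC:|S\cap S_a|\geq K\}$, and choose for each $a\in\cC'$ a set $S_a'\subset S\cap S_a$ with $K$ elements. For a sequence $\tau_1,\ldots,\tau_r$ in $Q$, let $\cC_i$ be the set of $a\in\cC'$ such that $\tau_i$ differs from each of $\tau_1,\ldots,\tau_{i-1}$ in at least $2j$ sites of $S_a'$. Call the sequence {\it spread} if $p(\cC'\setminus\cC_i)\leq2/\kappa$ for all $i$. This notion does not depend on the labels.

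For $a\in\cC'$ we have $r\kappa p_a\leq r\kappa2^{-K}\leq1$. For a spread sequence we have $p(\cC\setminus\cC_i)\leq3/\kappa$. Hence, by lemma \ref{lem.poisson} and \eqref{growth}, every spread sequence satisfies
\begin{equation}\label{spread}
\P(\text{no $\tau_i$ is caught})\leq e^{-r\log^7\ell}.
\end{equation}

Let us now fix $\tau_1,\ldots,\tau_{i-1}$ and take $\tau_i$ uniform in $Q$. It differs from a given configuration at each site of $S$ independently, with probability at least $1/2$. As $2j\leq K/4$, Hoeffding's inequality gives
$$\E\,p(\cC'\setminus\cC_i)\leq Xre^{-K/8}\leq1/\kappa.$$
Changing $\tau_i(v)$ modifies $p(\cC'\setminus\cC_i)$ by at most $y_v=p(\{a\in\cC':v\in S_a'\})$. We have $y_v\leq\delta$ and $\sum_vy_v\leq KX$. By the bounded differences inequality,
$$\P\big(p(\cC'\setminus\cC_i)>2/\kappa\big)\leq\exp\Big(-\frac{2}{\kappa^2\delta KX}\Big)=\exp\big(-\ell^{\gamma-o(1)}\big)\leq\frac\beta2.$$

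Suppose that a labelling leaves more than $\beta|Q|$ configurations of $Q$ uncaught. Choosing the $\tau_i$ one after the other, we find at least $(\beta|Q|/2)^r$ spread sequences of uncaught configurations. By \eqref{spread} and Markov's inequality, a random labelling does so with probability at most $(2/\beta)^re^{-r\log^7\ell}\leq e^{-3\ell}$. There are at most $2^nN\leq e^{2\ell}$ pairs $(S,Q)$, and the claim follows.

\smallskip

{\bf Step 4: use of the reserve.} Take the labelling of step 3, and let $V_0$ be the span of the uncaught basis vectors. Starting from $V=V_0$, we use elements $b$ of $\cR$ one at a time. Each time, we replace $V$ by $V\cap(u_b\otimes\cH_{S_b^c})^\perp$ for a suitable vector $u_b$. At all times, $\Sigma(V)$ consists of uncaught configurations.

Suppose that $V\neq0$ and that the elements already used have total weight at most $\eps\eta/8$. Draw $R$ unused elements of $\cR$ independently, with probabilities proportional to their weights. Let $a\in\cC$. By (a), its unused neighbours in $\cR$ have total weight at least $\eps\eta/8$. As long as the draws have covered fewer than $K$ sites of $S_a$, the elements containing one of these sites have total weight at most $K\delta\leq\eps\eta/16$. The next draw therefore covers a new site of $S_a$ with probability at least $\eps\eta/(16X)$.

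Since $R\eta\geq\log^3\ell$, Chernoff's bound shows that fewer than $K$ sites of $S_a$ are covered in the end with probability at most $e^{-\alpha\log^3\ell}\leq1/(\kappa X)$. Hence the union of the $R$ supports is rich for at least one draw. By lemma \ref{lem.cut}, we can then use an element $b$ in such a way that $\dim V$ is multiplied by at most
$$1-p_b\beta^{-1/R}\leq e^{-p_b\ell^2}.$$

We repeat this until $V=0$ or the used weight exceeds $\eps\eta/8$. In the second case $\dim V\leq\exp(\ell-\eps\eta\ell^2/8)<1$, so again $V=0$. Let $W'$ be the sum of the spaces $u_b\otimes\cH_{S_b^c}$ which were used. Then $V_0\cap W'^\perp=0$, which means that $W'$ and the caught basis vectors span $\cH$. Lemma \ref{lem.degen}, applied to $\cC$, gives $z(\cC\cup\cR)=0$. Thus $z(\cA)=0$, a contradiction.\qed

\subsection{Random supports}

From now on all the $d_v$ are equal to $d$.

\begin{prop}\label{prop.random}
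Let $n\to\infty$ and $k^2/n\to\la\in[0,\infty]$, and put $q=e^{-\la}$. Let $\cA$ be a system with independent uniform supports of size $k$ and deterministic weights, such that $p_*=\max_ap_a\to0$ and $X=p(\cA)\to x<\infty$.

(i) We have $z(\cA)\to\cE_q(x)$ in probability.

(ii) If $\la>0$, $x>x_q$ and all the weights equal $d^{-k}$, then $\P(z(\cA)=0)\to1$.
\end{prop}

\begin{proof}
By passing to subsequences, it suffices to consider two cases.

{\bf Case 1:} $k\leq n^{3/4}$. The probability that $i$ given supports are pairwise disjoint is
$$\prod_{l=1}^{i-1}\prod_{h=0}^{k-1}\Big(1-\frac{lk}{n-h}\Big)=\exp\Big(-(1+o(1))\binom i2\frac{k^2}n\Big)\longrightarrow q^{i(i-1)/2}.$$
Since $p_*\to0$, we also have $\sum_{|J|=i}p^J\to x^i/i!$. By the Efron--Stein inequality, each coefficient of $I_\cA$ has variance $O(p_*)$. The coefficient of $s^i$ is bounded by $X^i/i!$. Hence $I_\cA(s)\to E_q(xs)$ locally uniformly, in probability.

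For $y>Xk/n$, Chernoff's bound shows that the load exceeds $y$ with probability at most
\begin{equation}\label{load}
n\Big(\frac{eXk}{ny}\Big)^{y/p_*}.
\end{equation}
So the load tends to $0$ in probability, and theorem \ref{thm.shearer} gives (i) for $x<x_q$. If $x\geq x_q$, we remove elements so that the total weight tends to some $x'<x_q$. This can only increase $z$, and we let $x'$ tend to $x_q$.

Under the hypotheses of (ii), the bound \eqref{load} tends to $0$ for $y=n^{-1/5}$, which is eventually less than $(\log N)^{-1/6}$. The function $E_q(xs)$ vanishes at $s=x_q/x<1$. By Rouch\'e's theorem, for some fixed $\eps>0$, the polynomial $I_\cA$ has a zero of modulus at most $1-\eps$ with probability tending to one. Theorem \ref{thm.exact} applies.

{\bf Case 2:} $k>n^{3/4}$. Here $q=0$ and the load need not be small, but moments are sufficient. Split the elements into elements of rank one, so that any two supports are either equal or independent. Let the $u_a$ have independent complex Gaussian coordinates of variance $d^{-k}$, and put $H=\sum_au_au_a^*\otimes1$. Then $z(\cA)=N^{-1}\dim\ker H$ almost surely.

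Let $\pi$ be a permutation of an ordered set with $i\geq1$ elements. Its genus $g$ is defined by $\#\pi+\#(\pi^{-1}\pi_0)=i+1-2g$, where $\#$ counts the cycles and $\pi_0$ is the increasing full cycle. The genus is a nonnegative integer. It vanishes if and only if the cycles of $\pi$ are increasing and pairwise non-crossing \cite[Lecture 23]{NS}. With $\tr=N^{-1}\operatorname{Tr}$, Wick's formula gives
$$\E\tr H^r=\sum_{\pi\in\mathfrak S_r}d^{-k\#\pi}\sum_{(a_C)}\E\prod_{v=1}^nd^{-2g_v}.$$
The inner sum assigns an element $a_C$ to each cycle $C$ of $\pi$, and $g_v$ is the genus of the restriction $\pi_v$ of $\pi$ to the cycles with $v\in S_{a_C}$ (zero if there are none). Indeed, the covariances contribute $d^{-kr}$, and a site $v$ at which $\pi_v$ acts on $i_v$ points contributes $d^{\,i_v-\#\pi_v-2g_v}$. Moreover $\sum_vi_v=kr$ and $\sum_v\#\pi_v=k\#\pi$.

If $\pi$ has genus zero, all the $g_v$ vanish and $\pi$ contributes $X^{\#\pi}$. These terms add up to the $r$-th moment of the free Poisson law $\mathrm{MP}_X$ with rate $X$. Otherwise there are two cycles, possibly equal, such that $g_v\geq1$ on the intersection of their supports $S$ and $S'$. Whether these are equal or independent, we have $\E\,4^{-|S\cap S'|}\leq e^{-3k^2/(4n)}$. In the second case this follows from Hoeffding's comparison of the hypergeometric and binomial laws. Therefore
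\begin{equation}\label{moments}
\Big|\E\tr H^r-\int y^r\,\mathrm{MP}_X(dy)\Big|\leq r!\,(1+X)^re^{-3\sqrt n/4}.
\end{equation}
So the mean spectral law of $H$ tends to $\mathrm{MP}_x$, whose mass at $0$ is $\max(0,1-x)$. By the portmanteau theorem, $\limsup\E z(\cA)\leq\max(0,1-x)$. Together with \eqref{trivial}, this proves (i).

To prove (ii), fix $x'\in(1,x)$ and a subsystem $\cA'$ with total weight $X'\to x'$. Let $H'$ be the corresponding matrix. The law $\mathrm{MP}_{X'}$ is supported by $[y_-,y_+]$, where $y_\pm=(\sqrt{X'}\pm1)^2$. For $r=2\lceil n^{1/3}\rceil$, the estimate \eqref{moments} gives
$$\E z(\cA')\leq\E\tr(1-H'/y_+)^r\leq(1-y_-/y_+)^r+2^rr!\,(1+X')^re^{-3\sqrt n/4}.$$
Hence, for some constant $\alpha>0$ and with probability tending to one, $\Sigma(\ker H')$ has density at most $\beta=\exp(-\alpha n^{1/3})$ in $\Omega$.

Divide the other elements into groups of $R=\lceil3n^{1/4}\log n\rceil$. The supports of a group fail to cover $[n]$ with probability at most $ne^{-Rk/n}\leq n^{-2}$. So, with probability tending to one, at least $(x-x')d^k/(2R)$ groups cover $[n]$. We apply lemma \ref{lem.cut} to these groups in turn, starting from $V=\ker H'$. The final dimension is at most
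$$d^n\exp\Big(-\frac{(x-x')\,\beta^{-1/R}}{2R}\Big).$$
This is less than $1$, since $\beta^{-1/R}$ grows faster than any power of $n$.
\end{proof}

\subsection{Proof of theorem \ref{thm.interp}}

(i) We have $T_i>t$ if and only if $\Gamma_i<-d^k\log F_\mu(t)$. By \eqref{model}, the spectral subspace of $M$ for $(t,\infty)$ is the sum of the spaces $u_i\otimes\cH_{S_i^c}$ with $T_i>t$. It is the whole space if $F_\mu(t)=0$. If $F_\mu(t)>0$, the $T_i$ in $(t,\infty)$ form a Poisson process with independent marks $(S_i,u_i)$, and their mean number is $-d^k\log F_\mu(t)$. Taking the maximum of two independent matrices superposes the two marked processes, which adds these means. This proves the first assertion.

For $k=n$, the law of $M$ is unitarily invariant and its eigenvalues are $T_1,\ldots,T_N$. The law $\Lambda_N^\vee(\mu)$ of \cite{BC} is also unitarily invariant. Its eigenvalues are the limit in law, as $m\to\infty$, of the $N$ largest among $mN$ independent variables with distribution function $F_\mu^{1/m}$. Write these variables as $F_\mu^{-1}(e^{-m\xi_l})$, with $\xi_l$ standard exponential. The $N$ smallest of the numbers $mN\xi_l$ converge in law to $\Gamma_1,\ldots,\Gamma_N$, and $F_\mu^{-1}$ is continuous almost everywhere. So the two laws agree.

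(ii) For $x\in[0,\infty)$, let $f(x)$ be the relative codimension of $W_m$, where $m=|\{i:\Gamma_i<xd^k\}|$, and let $f(\infty)=0$. Then $F_M(t)=f(-\log F_\mu(t))$. For fixed finite $x$, we have $m/d^k\to x$ almost surely. Conditionally on the $\Gamma_i$, proposition \ref{prop.random} (i) applies, and $f(x)\to\cE_q(x)$ in probability. The function $f$ is nonincreasing, and $\cE_q$ is continuous on the compact set $[0,\infty]$. The convergence is therefore uniform.

(iii) Let $m=\lfloor xd^k\rfloor$. By proposition \ref{prop.random}, with probability tending to one, $W_m\neq\cH$ if $x<x_q$ and $W_m=\cH$ if $x>x_q$. Thus $m_*/d^k\to x_q$, and $\Gamma_{m_*}/d^k\to x_q$ by the law of large numbers. The least eigenvalue of $M$ is $T_{m_*}$, which gives the last assertion.\qed

\subsection{Proof of theorem \ref{thm.attr}}

(i) Write each eigenvalue as $G_m^{-1}(U)$, with $U$ uniform on $(0,1)$. For $x\in[0,\infty]$, let $p_a$ be the proportion of the variables $U$ of the $a$-th matrix which exceed $e^{-x/m}$, and let $f(x)=z((S_a,p_a)_a)$. By \eqref{Fz}, we have $F_{Y_m}(t)=f(-m\log G_m(t))$. For fixed finite $x$,
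$$\E\sum_ap_a\to x,\qquad\operatorname{Var}\sum_ap_a\leq\frac x{d^k},\qquad\E\sum_ap_a^2\leq\frac x{d^k}+\frac{x^2}m.$$
Every subsequence thus has a further subsequence along which the weights almost surely satisfy the hypotheses of proposition \ref{prop.random}. They are independent of the supports, so $f(x)\to\cE_q(x)$ in probability. As above, the convergence is uniform by monotonicity.

(ii) By (i), the empirical spectral law of $(Y_m-b_m)/a_m$ tends to a given law if and only if the distribution functions $\Lambda_q(G(a_mt+b_m)^m)$ converge weakly to that of this law. If $G(a_mt+b_m)^m\to F_\mu(t)$ with $\mu$ of one of the three types, the limit is $\Lambda_q(\mu)$. Its distribution function is continuous, so it is nondegenerate.

Conversely, suppose that there is a nondegenerate limit, with distribution function $\Phi$. For $q=1$ the conclusion is the classical theorem, so let $q<1$. At each continuity point $t$ of $\Phi$,
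$$\min\big(x_q,-m\log G(a_mt+b_m)\big)\longrightarrow E_q^{-1}(\Phi(t)).$$
Let $m'=\lfloor m/x_q\rfloor$. It runs through all the positive integers, since $x_q\geq1$. We get
$$\max\Big(0,1-m'\big(1-G(a_mt+b_m)\big)\Big)\longrightarrow1-\frac{E_q^{-1}(\Phi(t))}{x_q}.$$
The left-hand side is the $m'$-th free max-convolution power of $G(a_mt+b_m)$, and the right-hand side is a nondegenerate distribution function. So $G$ belongs to a free max-domain of attraction. By \cite{BAV}, these domains coincide with the classical ones. The direct part then provides a normalization with limit $\Lambda_q(\mu)$, for some max-stable $\mu$. By the convergence of types theorem, $\Phi$ is the distribution function of an increasing affine image of this law. Since $\Lambda_q$ commutes with such maps, the theorem is proved.\qed

\end{document}
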